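# Exact Multifractal Spectrum of the Spherical Perceptron and its Breakdown by Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperplanes of $\gamma N$ random patterns cut the coupling sphere of a perceptron into cells of widely varying size. We prove the replica formula for the mass exponent $\tau(q)$ of this partition at every load $\gamma$. The proof covers $0<q\le2$ for Gaussian inputs and an interval containing $0<q\le1$ for binary inputs. This determines the spectrum $f(\alpha)$ from the cells that dominate the volume up to its maximum. For binary inputs and any fixed $q>1$ the formula is false at large $\gamma$, although it is locally stable there. Localized cells take over, and we find the correct asymptotics. We also raise the lower bound on the VC-dimension of the Ising perceptron from about $N/2$ to about $3N/4$.

&nbsp;

How random hyperplanes divide a high-dimensional sphere is one of the oldest questions in the theory of learning. Cover counted the cells [1], and Gardner computed the volume of a typical one [2]. Storage and generalization were later recognized as probing different parts of one distribution of cell sizes [3]. Engel and Weigt [4,5] described this distribution as a multifractal. With the replica scheme of Monasson and O'Kane [6] they predicted its mass exponent $\tau(q)$ and its spectrum $f(\alpha)$, and they located the instabilities of the replica symmetric (RS) solution.

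Rigorous work has concerned two points of this spectrum: the Gardner volume, which corresponds to $q\to0$ [7], and the entropy of the outputs, which corresponds to $q\to1$ [8]. Variational formulas for the free energy of perceptrons with general potentials have also been proved recently [9]. They give the typical value of one partition function, whereas $\tau(q)$ involves exponentially many cells of atypical size. To our knowledge the rest of the spectrum has remained a prediction.

In this letter we prove the prediction for the spherical perceptron on a whole interval of $q$, with no restriction on the load. The main step is a sign argument which forces the overlap between different cells to vanish. We then show that for binary inputs the prediction fails just beyond $q=1$ at large load, through a mechanism that the replica stability analysis does not see.

We take $p=\lfloor\gamma N\rfloor$ patterns $\xi^\mu\in\mathbb R^N$ with independent components. These are either *binary* ($\pm1$ with equal probability, as in [4,5]) or standard *Gaussian*. The cell of an output sequence $\sigma\in\{\pm1\}^p$ is the cone $\{J:\sigma_\mu\,\xi^\mu\cdot J>0\text{ for all }\mu\}$. Its size $P(\sigma)=2^{-N\alpha(\sigma)}$ is the fraction of the sphere that it covers, or equivalently its standard Gaussian measure. For $q>0$ put

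$$Z_p=\sum_\sigma P(\sigma)^q,\qquad \tau(q)=-\lim_{N\to\infty}\frac1N\log_2 Z_p .\tag{1}$$

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, let $\bar\Phi=1-\Phi$, and define

$$F=\Phi^q+\bar\Phi^q,\qquad \lambda=\varphi/\Phi,\qquad M(u)=u+\lambda(u).\tag{2}$$

Here $M(u)$ is the mean of a unit normal variable centred at $u$ and conditioned to be positive. Thus $M$ is positive and increasing, and $\lambda'=-\lambda M<0$. We write $\mathsf E_s$ for the average over $u\sim\mathcal N(0,s)$, and $\langle\cdot\rangle$ for this average reweighted by $\Phi(u)^q$.

In terms of $s=Q_1/(1-Q_1)$, where $Q_1$ is the overlap within a cell, the prediction of [4,5] is

$$\tau_{\rm RS}(q)=-\frac{G(s_*)}{\ln2},\qquad G(s)=\tfrac12\ln(1+qs)-\tfrac q2\ln(1+s)+\gamma\ln\mathsf E_sF,\tag{3}$$

where $s_*$ solves

$$\frac{s}{1+s}=\gamma\langle\lambda M\rangle .\tag{4}$$

It was found there to be locally stable up to $q_+=1+\sqrt\gamma/Q_1$. We prove three statements.

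**(A)** *Let $\gamma>0$. The limit (1) exists almost surely and equals $\tau_{\rm RS}(q)$ for Gaussian inputs and $0<q\le2$. The same holds for binary inputs and $0<q<q_1(\gamma)$, with some $q_1(\gamma)>1$. For Gaussian inputs, moreover, $-N^{-1}\log_2\mathbb EZ_p\to\tau_{\rm RS}(q)$ for all $q>0$.*

**(B)** *Fix $q>1$ and let the inputs be binary. Almost surely the lower and upper limits in (1) are both*

$$\frac q2\log_2(2\ln\gamma)+o(1)\qquad(\gamma\to\infty),\tag{5}$$

*whereas $\tau_{\rm RS}(q)\ge(q-1)\log_2\gamma-C_q$.*

**(C)** *The perceptron with $N$ binary couplings, binary inputs and no threshold has VC-dimension $d_{VC}\ge\frac34N-O(\sqrt N)$.*

We first check that (4) has exactly one solution. Integration by parts gives

$$\langle u\lambda\rangle=(q-1)\frac{s}{1+s}\langle\lambda^2\rangle .\tag{6}$$

With $\beta=1/s$, eq. (4) therefore reads $(\beta+q)\langle\lambda^2\rangle=1/\gamma$. The derivative

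$$G'(s)=\frac{q(1-q)}{2(1+s)}\Big[\frac{s}{1+qs}-\gamma\langle\lambda^2\rangle\Big]$$

vanishes at its solutions.

The function $\psi=1+uM$ is the second moment of the conditioned normal variable above, so it is positive and increasing. Let $\langle\cdot\rangle'$ denote $\langle\cdot\rangle$ reweighted by $\lambda^2$. Integration by parts gives $(\beta+q)\langle u^2\rangle=1+q\langle\psi-1\rangle$ and $(\beta+q)\langle u^2\rangle'=1+(q-2)\langle\psi-1\rangle'$. Hence

$$2(\beta+q)\frac{d}{d\beta}\ln\big[(\beta+q)\langle\lambda^2\rangle\big]=q\big(\langle\psi\rangle-\langle\psi\rangle'\big)+2\langle\psi\rangle'>0,$$

where $\langle\psi\rangle\ge\langle\psi\rangle'$ because $\lambda$ decreases. The product $(\beta+q)\langle\lambda^2\rangle$ runs from $0$ to $\infty$. So $s_*$ is unique, is analytic in $(q,\gamma)$, and tends to zero with $\gamma$. Stationarity of $G$ then gives

$$G(s_*)=\int_0^\gamma\ln\mathsf E_{s_*(t)}F\;dt ,\tag{7}$$

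where $s_*(t)$ is the solution at load $t$.

To prove (A) we compute $\mathbb EZ_p^n$ for $n=1,2$ by adding one pattern at a time. This is the cavity method [7,10], used in an ensemble tilted by a power of the partition function as in [11]. In this part $p$ is any integer up to $\gamma N$, all estimates are uniform in $p$, and $c,C$ are positive constants depending only on $q$ and $\gamma$.

Let $\mathbb Q_p$ be the law of the patterns and of $n$ output sequences $\sigma^1,\dots,\sigma^n$, with weight $\prod_aP(\sigma^a)^q/\mathbb EZ_p^n$ relative to the pattern distribution. Under $\mathbb Q_p$ the patterns, together with their outputs, are exchangeable. Let $\nu_a$ be the Gaussian measure conditioned on cell $a$, and let $m_a$ be its mean. Define

$$\Delta_a^2=N-|m_a|^2,\qquad v_a=m_a/\Delta_a,\qquad S_{ab}=v_a\cdot v_b,\qquad s_a=S_{aa},$$

so that $\Delta_a^2=N/(1+s_a)$. We need three properties of a cell.

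First, the cell is a convex cone. Therefore $|J|^2$ is $\chi^2_N$-distributed under $\nu$, and the covariance matrix of $\nu$ has trace $\Delta^2$. This matrix is at most the identity by the Brascamp–Lieb inequality. Linear functions of $J$ have log-concave laws, and Borell's lemma gives [12]

$$\|e\cdot(J-m)\|_{L^k(\nu)}\le Ck\qquad(|e|=1,\ k\ge2).\tag{8}$$

Second, the entropy of $\nu$ equals $\frac N2\ln(2\pi e)+\ln P$. It cannot exceed the Gaussian value $\frac N2\ln(2\pi e\Delta^2/N)$, so $P\le(1+s)^{-N/2}$. Since $Z_p\ge2^{-qp}$, there is a constant $K$ such that the event $\mathcal A=\{\max_as_a\le K\}$ has $\mathbb Q_p$-probability at least $1-e^{-N}$. One $K$ serves for all $q\in[1,2]$.

Third, if no two patterns are parallel, the divergence theorem applied to the Gaussian density on the cell gives

$$m=\sum_\mu\ell_\mu\,\sigma_\mu\,\xi^\mu .\tag{9}$$

Here $\ell_\mu$ is the density at $0^+$ of $\sigma_\mu\xi^\mu\cdot J$ under $\nu$.

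Now add an independent pattern $\xi$ with independent uniform outputs $\eta_a=\pm1$, and call the resulting law $\mathbb P_p$. A fraction $x_a=\nu_a(\eta_a\xi\cdot J>0)$ of cell $a$ survives, and

$$\frac{d\mathbb Q_{p+1}}{d\mathbb P_p}=\frac{2^n}{r_p}\prod_ax_a^q,\qquad r_p=\frac{\mathbb EZ^n_{p+1}}{\mathbb EZ^n_p}.\tag{10}$$

Because $x^q+(1-x)^q$ lies between $1$ and $2^{1-q}$, so does $Z_{p+1}/Z_p$. The density (10) is therefore bounded. We mark quantities of the new cells by $+$, write $\ell_a$ for the coefficient of the new pattern in (9), and put $u_a=\xi\cdot v_a$. Hölder's inequality and (8) give $|m_a^+-m_a|\le Ck\,x_a^{-1/k}$. In particular

$$x_a^q\,|m_a^+-m_a|\le C.\tag{11}$$

Fix a cell with $s\le K$, and set $w=(J-m)/\Delta$ and $X=\xi\cdot w$. Let $w'$ be an independent copy of $w$. By the first property, the $\nu$-averages of $(|w|^2-1)^2$, $(w\cdot w')^2$ and $\sum_iw_i^4$ are all $O(1/N)$. Expanding the square therefore shows that $\mathbb E_\xi|\nu(e^{i\omega X})-e^{-\omega^2/2}|^2\to0$ for each $\omega$, which is the classical argument for random projections [13].

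So the law of $X$ under $\nu$ tends to $\mathcal N(0,1)$ in probability. Weak convergence of log-concave densities to $\varphi$ implies uniform convergence [14]. Also $u_a$ is tight, and $\nu(X^2)\le|\xi|^2/\Delta^2$. Thus, in $\mathbb P_p$-probability,

$$x_a=\Phi(\eta_au_a)+o(1),\quad \Delta_a\ell_a=\lambda(\eta_au_a)+o(1),\quad \frac{\eta_a\,\xi\cdot m_a^+}{\Delta_a}=M(\eta_au_a)+o(1).\tag{12}$$

By (11), $S^+-S\to0$ in probability as well.

To use (12) under expectations we must exclude very large $\ell_a$. We claim that, outside an event of $\mathbb P_p$-probability $O(N^{-2})$,

$$\Delta_a\ell_a\le C(1+|u_a|)^3 .\tag{13}$$

For even $k\le\ln^3N$ let $f_k(\xi)=\|\max(X,0)\|_{L^k(\nu)}$. This function is convex, and by (8) it is $CkN^{-1/2}$-Lipschitz. With $\nu$-probability at least $1/2$ we have $|w|^2\ge3/4$ and $\max_i w_i^2\le N^{-1/4}$. For such $w$, keeping only the terms in which each index occurs exactly twice gives

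$$\mathbb E_\xi(\xi\cdot w)^k\ge(k-1)!!\,\big(|w|^2-\tfrac k2\max_i w_i^2\big)^{k/2}.$$

Hence $\mathbb E_\xi f_k^k\ge(c\sqrt k)^k$. For both input laws, a convex Lipschitz function concentrates about its median [15], here with tail $4\exp(-cN\zeta^2/k^2)$ at distance $\zeta$. It follows that $f_k\ge c\sqrt k$ for all these $k$, except with probability $e^{-\sqrt N}$. The same is true with $-X$ in place of $X$.

When $|\xi|^2\le2N$ we have $\|X\|_{L^{2k}(\nu)}\le Ck$, and the Paley–Zygmund inequality gives $\nu(\pm X\ge c\sqrt k/2)\ge(Ck)^{-k}$. Choosing $k$ of order $(1+\zeta)^2$ yields

$$\nu(\pm X>\zeta)\ge e^{-C(1+\zeta)^3}\qquad(0\le\zeta\le1+\ln N).$$

The tail $H(\zeta)=\nu(\eta X>\zeta)$ is log-concave, so

$$\Delta\ell=-(\ln H)'(-\eta u)\le-\ln H(1+|u|).$$

Finally $|u|\le\ln N$ except with probability $2e^{-\ln^2N/2K}$. This proves (13).

Call the added pattern *good* if $\mathcal A$ and (13) hold, $|\xi|^2\le2N$, and $\xi$ is parallel to no other pattern. Any of the $p+1$ patterns can be regarded as the added one. Let $\mathcal G$ be the event that all of them are good. By (10) and exchangeability, $\mathbb Q_{p+1}(\mathcal G^c)=O(1/N)$. On $\mathcal G$ identity (9) is valid, and (11) and (13) give

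$$\Delta_a\ell_a\Big(1+\frac{|\xi\cdot m_b^+|}{\Delta_b}\Big)\prod_ex_e^q\le C(1+|u|)^4 .$$

Since $u=(u_1,\dots,u_n)$ is sub-Gaussian on $\mathcal A$, the quantities averaged below are uniformly integrable.

For Gaussian inputs, $u$ has law $\mathcal N(0,S)$ given the cells. For binary inputs we must show that no single coordinate of $m_a$ is of order $\sqrt N$. Put $\mathbf m_i=N^{-1/2}(m_{1,i},\dots,m_{n,i})$. Let $\delta$ be uniform on $[N^{-1/4},2N^{-1/4}]$, and define

$$\chi(\mathbf m)=\mathbf m\,\Pr{}_\delta(|\mathbf m|>\delta),\qquad D_p=\mathbb Q_p\Big[\sum_i\chi(\mathbf m_i)\cdot\mathbf m_i\Big].$$

The map $\chi$ is 3-Lipschitz. Inserting (9) and using exchangeability,

$$D_{p+1}=\frac{p+1}N\,\mathbb Q_{p+1}\Big[1_{\mathcal G}\sum_a\sqrt N\,\ell_a\eta_a\sum_i\xi_i\,\chi_a(\mathbf m_i^+)\Big]+o(1).$$

Only $O(\sqrt N)$ indices have $\chi(\mathbf m_i)\ne0$ or $\chi(\mathbf m_i^+)\ne0$. Therefore

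$$\sum_i|\chi(\mathbf m_i^+)-\chi(\mathbf m_i)|\le CN^{-1/4}\sum_a|m_a^+-m_a|,$$

and by (10), (11) and (13) we may replace $\mathbf m_i^+$ by $\mathbf m_i$.

Let $\mathbf F(u)=\prod_aF(u_a)$, and let $y$ be the part of $u$ coming from the coordinates with $|\mathbf m_i|>\delta$. Using (10) and (12) and summing over $\eta$, we obtain

$$D_{p+1}=\frac{p+1}{qNr_p}\,\mathbb Q_p\big[1_{\mathcal A}\,\mathbb E_\delta\mathbb E_\xi\;y\cdot\nabla\mathbf F(u)\big]+o(1).\tag{14}$$

The remainder $u-y$ is independent of $y$ and has summands of size $O(N^{-1/4})$. All derivatives of $F$ are bounded. By Lindeberg's replacement argument we may thus take the remainder to be a centred Gaussian vector $g$. The integrand becomes $y\cdot\nabla\Psi(y)$, with the even function $\Psi(y)=\mathbb E\,\mathbf F(y+g)$.

For $q\le1$, $F$ is even, positive and nonincreasing in $|u|$. So $\mathbf F$ is a positive mixture of indicators of symmetric convex sets. Anderson's theorem [16] states that the measure of such a set, for a centred Gaussian law, does not increase when the set is shifted outward along a ray. Hence $y\cdot\nabla\Psi(y)\le0$ and $D_{p+1}=o(1)$.

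For $1<q\le2$ we use instead $y\cdot\nabla\Psi(y)\le\|\nabla^2\mathbf F\|_\infty|y|^2$. We have $r_p\ge1/4$ and

$$\mathbb E_\delta\mathbb E_\xi|y|^2\le(1+K)\sum_i\chi(\mathbf m_i)\cdot\mathbf m_i .$$

Since $\|\nabla^2\mathbf F\|_\infty\to0$ as $q\downarrow1$, there is $q_1(\gamma)\in(1,2]$ such that $D_{p+1}\le\frac12D_p+o(1)$ for $q<q_1$.

As $D_0=0$, in both cases $D_p\to0$ uniformly in $p$. Thus $\max_i|\mathbf m_i|\to0$ in probability, and $u$ is asymptotically $\mathcal N(0,S)$ for binary inputs too.

We can now derive the equations for the overlaps. Let $p/N\to t\in(0,\gamma]$, and pass to a subsequence along which the law of $S$ under $\mathbb Q_p$ converges to some $\pi$. Write $\mathsf E$ for the average over $u\sim\mathcal N(0,S)$. By (12), $r_p\to\int\mathsf E\mathbf F\,d\pi$.

Take the scalar product of (9), written for the new cell $a$, with $m_b^+/N$. Multiply by $1_{\mathcal G}$ and by a bounded continuous function of $S^+$, and average over $\mathbb Q_{p+1}$. By exchangeability the sum over $\mu$ is $p+1$ times its last term, to which (12) applies. The test function is arbitrary, so for $\pi$-almost every $S$

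$$\frac{S_{ab}}{1+s_a}\,\mathsf E\mathbf F=t\,\mathsf E\sum_\eta\eta_a\lambda(\eta_au_a)\;\eta_bM(\eta_bu_b)\prod_e\Phi(\eta_eu_e)^q .\tag{15}$$

For $a=b$ the right side is positive, so $s_a>0$. For $n=1$, eq. (15) is (4) at load $t$, and $s=s_*(t)$.

For $n=2$ we show that (15) forces $S_{12}=0$. Define

$$L=\varphi\,(\Phi^{q-1}-\bar\Phi^{q-1})=F'/q,\qquad \Lambda=\varphi^2(\Phi^{q-2}+\bar\Phi^{q-2}),$$

$$W=uL+\Lambda=\sum_\eta(\lambda M\Phi^q)(\eta u)>0,\qquad R=uF+L=\sum_\eta\eta\,(M\Phi^q)(\eta u).$$

Write $u_2=\kappa u_1+\sqrt d\,z$, where $\kappa=S_{12}/s_1$ and $z$ is an independent standard normal variable. Changing the sign of $u_2$ if necessary, assume $\kappa\ge0$. The ratio of the equations with $(a,b)=(1,2)$ and $(1,1)$ is

$$\kappa\,\mathsf E[W(u_1)F(u_2)]=\mathsf E[L(u_1)R(u_2)].\tag{16}$$

The load has dropped out.

Call an odd function *positive* if it is nonnegative on $[0,\infty)$. Convolution with a centred Gaussian preserves this property, because the kernel satisfies $\varphi(x-y)\ge\varphi(x+y)$ for $x,y\ge0$ at any scale. The function $R$ is positive, since $M\Phi^q$ increases. For $q\le1$ so is $-L$. The right side of (16) is then at most zero, and hence $\kappa=0$.

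For $1<q\le2$, integration by parts in $z$ turns (16) into

$$\kappa\,\mathsf E[\Lambda(u_1)F(u_2)]=(1+qd)\,\mathsf E[L(u_1)L(u_2)].\tag{17}$$

Put $r=q-1$, and let $u\ge0$ and $\theta=\lambda(-u)$. Jensen's inequality gives $e^{\theta^2/2}\ge\mathbb E[e^{\theta z};z>u]\ge\bar\Phi(u)e^{\theta^2}$, that is, $\bar\Phi(u)\le e^{-\theta^2/2}$. Therefore

$$(\Phi^r-\bar\Phi^r)'=r\varphi\Phi^{r-1}+r\theta\bar\Phi^r\le(2\pi)^{-1/2}+e^{-1/2}<1.01 .$$

So both $L$ and $1.01\,u\varphi-L$ are positive. Convolving $u\varphi$ with $\mathcal N(0,d)$ gives $u(1+d)^{-3/2}\varphi(u/\sqrt{1+d})$, and $\varphi<0.4$. Consequently

$$\mathsf E[L(u_1)L(u_2)]\le1.01\cdot0.4\,(1+d)^{-3/2}\,\kappa\,\mathsf E[u_1L(u_1)].$$

By (6), $\mathsf E[u_1L(u_1)]\le\mathsf E\Lambda(u_1)$. Moreover $F\ge1/2$, and $(1+2d)(1+d)^{-3/2}<1.09$, the maximum being at $d=1/2$. Equation (17) thus implies $0.5\,\kappa\le0.45\,\kappa$, and again $\kappa=0$.

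With $S_{12}=0$ the fields $u_1,u_2$ are independent, and (15) gives $s_1=s_2=s_*(t)$. The limit does not depend on the subsequence, so $r_p\to(\mathsf E_{s_*(t)}F)^n$. Summing $\ln r_p$ and using dominated convergence and (7), we find at load $\gamma$

$$\frac1N\ln\mathbb EZ_p^n\to n\,G(s_*),\qquad n=1,2.\tag{18}$$

For Gaussian inputs the case $n=1$ needed no restriction on $q$. This gives the last assertion of (A).

By (18) and the Paley–Zygmund inequality, $Z_p\ge\frac12\mathbb EZ_p$ with probability $e^{-o(N)}$. Replacing one pattern changes $\ln Z_p$ by at most $|q-1|\ln2$. The bounded differences inequality [15] then bounds the probability of $|\ln Z_p-\mathbb E\ln Z_p|>\varepsilon N$ by $2e^{-c\varepsilon^2N}$. These two facts and Jensen's inequality give $\mathbb E\ln Z_p=\ln\mathbb EZ_p+o(N)$. The Borel–Cantelli lemma completes the proof of (A).

The spectrum follows. Let $q$ be interior to the range in (A), and put $\alpha=\tau'(q)$. Cells with $\alpha(\sigma)\ge\alpha+\varepsilon$ contribute at most $2^{-Nh(\alpha+\varepsilon)}Z_p(q-h)$ to $Z_p(q)$, which is exponentially negligible for small $h>0$. Cells with $\alpha(\sigma)\le\alpha-\varepsilon$ are treated in the same way with $q+h$. Almost surely, for large $N$, we therefore have

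$$\#\{\sigma:|\alpha(\sigma)-\alpha|<\varepsilon\}=2^{N[f(\alpha)+O(\varepsilon)]},\qquad f(\alpha)=q\alpha-\tau_{\rm RS}(q).\tag{19}$$

This branch reaches the top of the spectrum. For any $\theta>1$ we have $\Phi(-|u|)\ge c_\theta e^{-\theta u^2/2}$. With $y=(1+qs)^{-1/2}$ and $q<1$, it follows that

$$G(s)\ge\gamma\ln(1+y)-(1-q)\ln y+\tfrac q2\ln q+\gamma\ln(c_\theta^q\theta^{-1/2}).$$

Since $f\ge-\tau_{\rm RS}$, the limit of $f$ as $q\to0$ is at least $\min_{0<y\le1}\log_2[(1+y)^\gamma/y]$. This is the exponent of Cover's upper bound $2\sum_{k<N}\binom{p-1}{k}$ on the total number of cells [1], so equality holds.

We next examine how far the RS formula can be trusted, and prove (B). Let $q>1$. Concavity of $1-x^q-(1-x)^q$ gives $1-F(u)\ge2(1-2^{1-q})\Phi(-|u|)$. With $y=(1+s)^{-1/2}$ we have $\mathsf E_s\Phi(-|u|)=\pi^{-1}\arcsin y\ge y/\pi$. Hence

$$G(s)\le\tfrac12\ln q+(q-1)\ln y-\tfrac2\pi(1-2^{1-q})\,\gamma y .$$

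Maximizing over $y$ proves the bound on $\tau_{\rm RS}$ in (B).

Binary patterns, however, resolve the neighbourhood of a coordinate axis poorly. This is known in one-bit compressed sensing [17], and we need its exact exponential cost. Put $T=\sqrt{2\ln\gamma}$ and

$$\Omega=\Big\{x\in\mathbb R^{N-1}:\Big|\sum_{i\ge2}\xi_i^\mu x_i\Big|<T\sqrt N\text{ for all }\mu\Big\}.$$

The cell $\sigma_\mu=\xi_1^\mu$ contains $(\sqrt N,\infty)\times T^{-1}\Omega$. Its size is therefore at least

$$\Phi(-\sqrt N)\;T^{-(N-1)}\;\mathbb E\big[1_\Omega(x)\,e^{(1-T^{-2})|x|^2/2}\big],$$

with $x$ standard Gaussian.

By Šidák's lemma [18], the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Thus $\Omega$ has measure at least $(1-2\Phi(-T))^p$, and $\gamma\Phi(-T)\to0$ as $\gamma\to\infty$. For fixed $\varepsilon>0$ and large $\gamma$, at least half of this mass has $|x|^2\ge(1-\varepsilon)N$, by the exponential lower tail of $\chi^2$. So for *every* set of binary patterns

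$$\liminf_{N\to\infty}\frac1N\ln\max_\sigma P(\sigma)\ge-\ln T-o(1)\qquad(\gamma\to\infty).\tag{20}$$

This bounds $Z_p$ from below as required by (5).

For the matching upper bound we work on the unit sphere. Fix $\theta>1$ and set

$$\rho=\theta^3/T,\qquad 3\beta=1-\theta^{-2},\qquad \delta=\gamma^{-\beta},$$

with $\gamma$ large. Call a vector *sparse* if it has at most $2\sqrt N$ nonzero components. The neighbourhood of radius $r<1$ of a subspace of dimension $o(N)$ has measure at most $r^Ne^{o(N)}$, and there are $e^{o(N)}$ sparse supports. The set $B$ of points within $\rho$ of a sparse vector thus has measure at most $\rho^Ne^{o(N)}$.

Fix $J\notin B$. The points $J'$ within $\delta$ of a sparse vector plus a multiple of $J$ have measure at most $\delta^Ne^{o(N)}$. Consider any other $J'$. Let $I$ be the set of indices where $|J_i|$ or $|J_i'|$ exceeds $N^{-1/4}$, so that $|I|\le2\sqrt N$. Let $j,j'$ be the parts of $J,J'$ outside $I$. Then $|j|\ge\rho$, and

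$$j'=bj+j'',\qquad j''\perp j,\qquad |b|\le1/\rho,\qquad |j''|\ge\delta .$$

We estimate the probability that one pattern separates $J$ from $J'$. By the two-dimensional Berry–Esseen theorem we may take the components of $\xi$ outside $I$ to be Gaussian, at a cost $o(1)$ uniform in $J,J'$. Then

$$U=\xi\cdot J=y+\xi\cdot j,\qquad \xi\cdot J'=y'+bU+|j''|z .$$

Here $y,y'$ depend only on the components in $I$, and $z$ is an independent standard normal variable.

By Chebyshev's inequality, $|y|\le\theta$ with probability at least $3\beta$. Given such $y$, the density of $U$ on $[-\delta\rho,\delta\rho]$ is at least $\varphi(\theta^2/\rho)=(2\pi)^{-1/2}\gamma^{3\beta-1}$. Suppose that $U$ lies in this interval with sign opposite to $y'$, and that $z\,\mathrm{sign}(y')>1$, where $\mathrm{sign}(0)=1$. Then the two outputs differ. For large $\gamma$ and $N$ the separation probability is therefore at least

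$$3\beta\,\Phi(-1)\,\delta\rho\,(2\pi)^{-1/2}\gamma^{3\beta-1}-o(1)\ge\gamma^{\beta-1}.$$

So $J'$ shares the cell of $J$ with probability at most $(1-\gamma^{\beta-1})^p=O(\delta^N)$. The expected size $\mathbb EP_J$ of the cell containing $J$ is consequently at most $\delta^Ne^{o(N)}$. Splitting each cell into its parts inside and outside $B$,

$$2^{-q}\,\mathbb EZ_p\le|B|^q+\int_{B^c}\mathbb EP_J^{\,q-1}\,dJ\le\big(\rho^{qN}+\delta^{\min(1,q-1)N}\big)e^{o(N)} .$$

The first term dominates for large $\gamma$. Markov's inequality, the Borel–Cantelli lemma and $\theta\downarrow1$ complete the proof of (B).

Statements (A) and (B) show that $0<q\le1$ is exactly the set of positive $q$ for which the RS formula holds for binary inputs at all loads. Fix $q>1$ and take $\gamma$ large. Any subsequential limit of (1) agrees with the analytic function $\tau_{\rm RS}$ near $1$ but not at $q$, so it is singular somewhere in $(1,q]$. This transition approaches $1$ as $\gamma\to\infty$, while the instability found in [4,5] lies above $1+\sqrt\gamma$. The replica calculation misses it because it retains only two moments of the input distribution. By (A), the transition is absent for Gaussian inputs up to $q=2$.

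Special configurations also matter for the VC-dimension of the Ising perceptron. The bound $d_{VC}\le0.557N$, inferred in [4] from negative moments, was later abandoned [5,19]. Mertens and Engel [19] proved $d_{VC}\ge(N+9)/2$ for odd $N\ge17$, the best bound we know of, and conjectured that $d_{VC}/N$ stays above $1/2$. Statement (C) confirms this. We use their idea of balanced couplings, together with a choice of signs in the spirit of Knuth's balanced codes [20].

Let $k$ be the largest integer with $4k^2+6k\le N$. Form $k$ blocks, each consisting of one coupling $z$ and $k$ groups of four couplings $x_1,x_2,x_3,y$. At least $5k$ couplings remain spare. For each of the $3k^2$ couplings of type $x$, take the pattern which is $+1$ on this $x$, on the $y$ of its group and on the $z$ of its block, and $-1$ elsewhere. Then

$$\xi\cdot J=2(x+y+z)-\sum_iJ_i .$$

If $|\sum_iJ_i|\le1$, the output is the majority of $x,y,z$.

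Prescribe arbitrary outputs, and consider a group in a block with $z=+1$. If its three outputs are all $+1$, set $y=+1$ and $x_1=x_2=x_3=-1$. Otherwise set $y=-1$ and let each $x_j$ equal its output. In either case the outputs are realized and the four couplings sum to a number in $[-4,0]$. For $z=-1$ the mirrored rule gives a sum in $[0,4]$.

Each block can thus be made to contribute either a number in $[-4k,0]$ or a number in $[0,4k]$, not counting its $z$. Choose the $z$ successively so as to oppose the running total. This total stays in $[-4k,4k]$, and the $z$ themselves add at most $k$ in modulus. The spare couplings then bring $\sum_iJ_i$ into $\{-1,0,1\}$. Hence $d_{VC}\ge3k^2$, which is (C).

To summarize, the RS spectrum of the spherical perceptron is exact at every load between the volume-dominating cells and the most numerous ones, for both input distributions. At large load the statistics of larger cells depend on the input distribution, and for binary inputs they are governed by localization. We have not determined the spectrum for Ising couplings, the negative moments, or the quenched exponent for Gaussian inputs beyond $q=2$, where (A) gives only the lower bound $\tau_{\rm RS}$. The exact position and the order of the localization transition also remain open.
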